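\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\NN}{\mathfrak N}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\MM}{\mathbf M}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}

\title{Factoriality, equivalence, and central decomposition\\
of representations induced from infinite Young subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Pi$ be an arbitrary partition of the positive integers, with finite blocks
of sizes $m_1,m_2,\ldots$, and let $I_\Pi$ be the quasi-regular representation of the
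infinite symmetric group on the cosets of its Young subgroup. We prove that $I_\Pi$ is a
factor representation if and only if there is at most one finite block or
$\sum 1/m_j=\infty$. We classify all the representations $I_\Pi$ up to equivalence and
quasi-equivalence. For an infinite sequence $m_1\le m_2\le\ldots$ with $\sum1/m_j<\infty$,
the center is atomic if $\sum m_j/m_{j+1}<\infty$ and has no atoms otherwise. For a class of
partitions that includes all those with at least exponentially growing finite blocks,
we find the central decomposition explicitly. It is an infinite form of Young's rule.
\end{abstract}

\tableofcontents

\section{Introduction}

Young's rule decomposes the representation of a finite symmetric group on the cosets of a
Young subgroup into primary components. For the infinite symmetric group, primary components
are replaced by factor representations. So for the representation $I_\Pi$ attached to a
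partition $\Pi$ of $\N$, one wants to know whether it is a factor representation,
what its central decomposition is if it is not, and which partitions give the same representation.

Tsilevich and Vershik \cite{TV} answered these questions for partitions with finitely many
finite blocks. Their theorem on the remaining partitions \cite[Theorem~3]{TV} has two
hypotheses: some finite block size occurs infinitely often, and only finitely many finite
blocks have a size that occurs finitely often. We remove both hypotheses. Let
$m_1,m_2,\ldots$ be the sizes of the finite blocks, and put
$$
\sigma(\Pi)=\sum_j\frac1{m_j}.
$$
Any number of infinite blocks is allowed. Our results are as follows.

1) The representation $I_\Pi$ is a factor representation if and only if $\Pi$ has at most one
finite block or $\sigma(\Pi)=\infty$. In the second case its commutant is the hyperfinite
factor of type II$_1$ (Theorem~\ref{th:factor}).

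2) Two representations $I_\Pi$ and $I_{\Pi'}$ are disjoint unless the Young subgroups are
commensurable up to conjugacy. For commensurable subgroups, the representations are compared by
one number, the relative index, if $\sigma=\infty$, and by the dominance order if
$\sigma<\infty$ (Theorem~\ref{th:class}).

3) Let $m_1\le m_2\le\ldots$ be an infinite sequence with $\sigma(\Pi)<\infty$.
If $\sum m_j/m_{j+1}<\infty$, then $I_\Pi$ is a direct sum of irreducible representations whose
multiplicities are Kostka numbers. Otherwise $I_\Pi$ has no factor subrepresentation at all
(Theorem~\ref{th:atoms}).

4) If the $m_j$ grow at least exponentially, or more generally satisfy
condition~\eqref{growth} below, then the central decomposition is indexed by nondecreasing
sequences of integers. We find the measure, the components, and their commutants
(Theorem~\ref{th:dec}).

Thus factoriality, equivalence, and the atomic part of the center are determined for every
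partition. The parametrization of the center in 4) is proved only under~\eqref{growth}.
We do not know whether it holds, for instance, for $m_j=j^2$.

These results also correct two statements of \cite{TV} (we use the numbering of the preprint
of May 2006). Under the hypotheses of Theorem~3 of that paper one has $\sigma(\Pi)=\infty$, so
$I_\Pi$ is always a factor representation, contrary to the ``only if'' in part~(b) and to
part~(c). Also, nonconjugate Young subgroups can give equivalent representations, contrary to
Lemma~1 there. Elementary examples of both facts are given below. As a by-product, the
conjecture in \cite[Sec.~4.1]{TV} that the partitions not covered there give type~II holds
when $\sigma(\Pi)=\infty$ and fails when $\sum m_j/m_{j+1}<\infty$.

The description of intertwining operators by finite orbits is due to Mackey \cite{Mackey},
and the irreducibility criterion for $I_\Pi$ to Binder \cite{Binder1}. For other work on induced
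representations in this setting see \cite{Binder3,Hirai}, and for representations attached to
partitions into infinite blocks see \cite{Dev} and the references there. We describe the center
by a Markov chain, following the Vershik--Kerov theory of locally semisimple algebras \cite{VK}.
Our proof of factoriality descends from the Murray--von Neumann argument for groups with
infinite conjugacy classes. Morando \cite{Morando} adapted that argument to totally disconnected
groups and their Hecke algebras by counting the conjugates of a coset under a normalizer.
When the blocks have distinct finite sizes, a coset has only finitely many such conjugates, and we use
linear relations among Fourier coefficients instead. The use of the limits of the shortest rows as
boundary parameters has a precedent in Gorin's work on the $q$-Gelfand--Tsetlin graph \cite{Gorin}.

Section~\ref{sec:not} contains the notation and the description of the commutant.
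The factoriality criterion is proved in Sec.~\ref{sec:factor} and the classification in
Sec.~\ref{sec:class}. Section~\ref{sec:center} deals with the center when $\sigma(\Pi)<\infty$.

\section{Young subgroups, commutants, and random diagrams}
\label{sec:not}

For $A\subset\N$, let $\Sy_A$ be the group of finitely supported permutations of $A$, and let
$G=\Sy_\N$. The Young subgroup $H=\Sy_\Pi$ consists of the elements of $G$ preserving every block
of $\Pi$. The representation $I_\Pi$ acts in $\ell^2(G/H)$ and has the cyclic vector
$\xi=\delta_H$. Its commutant is denoted by $\NN$. We list the finite blocks as
$A_1,A_2,\ldots$ and put
$$
m_j=|A_j|,\quad F_n=A_1\cup\dots\cup A_n,\quad N_n=|F_n|,\quad F=\bigcup_nF_n,\quad
H_n=\Sy_{A_1}\times\dots\times\Sy_{A_n}.
$$
For a sequence $y=(y_1,y_2,\ldots)$, we write $y[n]=(y_n,\ldots,y_1)$.

We recall some facts about finite symmetric groups \cite{Fulton,Mac}. Let $\pi_\la$ be the
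irreducible representation with Young diagram $\la$, and $\chi_\la$ its character. If $\la$ has
at most $n$ rows and $l_i=\la_i+n-i$, then
\begin{equation}\label{frob}
f(\la):=\frac{\dim\pi_\la}{|\la|!}=\frac{\prod_{i<j}(l_i-l_j)}{\prod_il_i!}.
\end{equation}
We write $\nu\prec\la$ if $\la/\nu$ is a horizontal strip, that is,
$\la_1\ge\nu_1\ge\la_2\ge\nu_2\ge\ldots$. For a sequence $\mu=(\mu_1,\ldots,\mu_n)$ of nonnegative
integers, let $\mu!=\prod\mu_i!$, and let $M^\mu=\bigoplus_\la K_{\la,\mu}\pi_\la$ be the
permutation module on the cosets of the corresponding finite Young subgroup. The Kostka number
$K_{\la,\mu}$ counts the ways to build $\la$ by adding horizontal strips of sizes
$\mu_1,\ldots,\mu_n$. It is symmetric in the $\mu_i$ and equals the multiplicity of the
weight $\mu$ in the irreducible $\mathfrak{gl}_n$-module with highest weight $\la$. For a
diagram $\mu$, it is positive exactly when $\la\unrhd\mu$ in the dominance order, and
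$\mu'\unrhd\mu$ implies $M^{\mu'}\subset M^\mu$. The relative dimensions of the primary
components of $M^\mu$ form the probability distribution
$$
P_\mu(\la)=\mu!\,K_{\la,\mu}f(\la).
$$
Put $U_a(\nu,\la)=a!f(\la)/f(\nu)$ if $\nu\prec\la$ and $|\la/\nu|=a$, and $U_a(\nu,\la)=0$
otherwise. By Pieri's rule, the $U_a$ are commuting Markov kernels, and
$(U_{\mu_1}\cdots U_{\mu_n})(\emptyset,\cdot)=P_\mu$.

\begin{definition}
The {\em chain of $\Pi$} is the Markov chain $\emptyset=\la^0\prec\la^1\prec\la^2\prec\ldots$ whose
$n$th step has kernel $U_{m_n}$. Its law is denoted by $\PP$. If there are finitely many finite
blocks, the chain stops, and its tail $\sigma$-algebra is the one generated by its last term.
\end{definition}

\begin{proposition}\label{prop:center}
The state $\tau(T)=(T\xi,\xi)$ is a faithful normal trace on $\NN$. The algebra $\NN$ is generated by
increasing subalgebras $\NN_n\simeq\End_{\Sy_{F_n}}M^{m[n]}$. Its center is the algebra of
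bounded tail-measurable functions of the chain of $\Pi$, on which $\tau$ is the expectation.
\end{proposition}

\begin{proof}
Regard $G/H$ as the orbit of the coloring of $\N$ by the blocks of $\Pi$. For $T\in\NN$, the
vector $T\xi$ is $H$-invariant, so it is supported on finite $H$-orbits. A coloring that is not
constant on some infinite block has an infinite $H$-orbit. Hence $T\xi$ is supported on the union
of the sets $X_n=\Sy_{F_n}H/H\simeq\Sy_{F_n}/H_n$.

Let $\NN_n=\{T\in\NN:T\xi\in\ell^2(X_n)\}$. The representation $I_\Pi$ is induced from the
representation of the group $\Sy_{F_n}H$ in $\ell^2(X_n)$. Therefore restriction is an isomorphism
of $\NN_n$ onto $\End_{\Sy_{F_n}}\ell^2(X_n)$. It takes $\tau$ to the normalized matrix trace, since
$\Sy_{F_n}$ is transitive on $X_n$. For $T\in\NN$, let $T_n\in\NN_n$ correspond to the compression
of $T$ to $\ell^2(X_n)$. Then $\|T_n\|\le\|T\|$ and $T_n\xi\to T\xi$. As $\xi$ is cyclic, $\tau$ is
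faithful and $T_n\to T$ strongly. So $\tau$ is a trace, and $T\mapsto T_n$ is the
trace-preserving conditional expectation onto $\NN_n$.

The algebra $\NN_n$ is the sum of matrix blocks of sizes $K_{\la,m[n]}$. A minimal projection in the
block $\la$ has trace $m[n]!f(\la)$. By Pieri's rule, the inclusion $\NN_n\subset\NN_{n+1}$ is
multiplicity free and is given by the relation $\prec$. Thus the centers of the $\NN_n$ generate a
commutative algebra which, with its trace, is the algebra of bounded functions of the chain.
An element $z\in\NN$ is central if and only if every $z_n$ is central in $\NN_n$, that is, is a
function $z_n(\la^n)$. Hence the central elements are the limits of the bounded martingales of
the form $z_n(\la^n)$. By the Markov property, these limits are exactly the bounded
tail-measurable functions.
\end{proof}

\section{Induced factor representations}
\label{sec:factor}

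\subsection{The series of reciprocal block sizes decides factoriality}

\begin{theorem}\label{th:factor}
Let $\Pi$ be any partition of $\N$. Then $I_\Pi$ is a factor representation if and only if
$\Pi$ has at most one finite block or $\sigma(\Pi)=\infty$. In the first case $I_\Pi$ is
irreducible. In the second it is of type~{\rm II}, and $\NN$ is the hyperfinite factor of type~{\rm II}$_1$.
\end{theorem}

We need one lemma for each direction. For a function $\zeta$ on a group and a finite subset
$C$, write $\zeta(C)=\sum_{s\in C}\zeta(s)$.

\begin{lemma}\label{l:fourier}
Let $k<n$, let $H'=\Sy_{A_{k+1}}\times\dots\times\Sy_{A_n}$, and let $\zeta$ be a class function
on $\Sy_{F_n}$. For every $g\in\Sy_{F_k}$ other than the identity,
$$
|\zeta(gH')|^2\sum_{j=k+1}^n\frac1{2m_j+1}\le\sum_{C\in\Sy_{F_n}/H'}|\zeta(C)|^2.
$$
\end{lemma}

\begin{proof}
For $k<j\le n$, let $\mathcal C_j$ be the set of cosets $sH'$ with $s(F_k)\subset F_k\cup A_j$ and
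$s(F_k)\ne F_k$. These sets are pairwise disjoint.

Choose $a\in F_k$ with $b=g(a)\ne a$. Fix $j$ and a point $c\in A_j$. Let $H''$ be the group
generated by $H'$ and the transposition $t=(b\,c)$. It is obtained from $H'$ by adding $b$ to the
block $A_j$, so it fixes $a$ and $[H'':H']=m_j+1$. Since $\zeta$ is a class function and $t\in H''$,
$$
\zeta(gH'')=\zeta(tgH''t^{-1})=\zeta(tgH'').
$$
The elements of $gH''$ send $a$ to $b$, and those of $tgH''$ send $a$ to $c$. So the two sets are
disjoint, and all $m_j+1$ cosets of $H'$ in $tgH''$ belong to $\mathcal C_j$. The set $gH''$
consists of $gH'$ and the $m_j$ cosets $g(b\,d)H'$ with $d\in A_j$. The latter send $b$ to $d$ and also
belong to $\mathcal C_j$. Thus $\zeta(gH')$ is a signed sum of the values of $\zeta$ on $2m_j+1$
distinct members of $\mathcal C_j$. By the Cauchy--Schwarz inequality,
$$
\frac{|\zeta(gH')|^2}{2m_j+1}\le\sum_{C\in\mathcal C_j}|\zeta(C)|^2.
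$$
It remains to sum over $j$.
\end{proof}

For $L\ge1$, let $c_L(\la)=\sum_i\min(\la_i,L)$ be the number of cells in the first $L$ columns
of $\la$. A horizontal strip of size $a$ adds at most $\min(a,L)$ such cells. Therefore the numbers
$$
D_L^n=\sum_{j\le n}\min(m_j,L)-c_L(\la^n)
$$
are nonnegative and nondecreasing in $n$. Their limit $D_L\le\infty$ is tail-measurable.

\begin{lemma}\label{l:columns}
If $\sigma(\Pi)<\infty$, then $\PP(D_L=0)>0$ for every $L$.
\end{lemma}

\begin{proof}
It suffices to bound $\PP(D_L^n=0)$ from below uniformly in $n$. For each $j$, place $m_j$
independent uniform points labeled $j$ in $[0,1)$. Reading the labels $j\le n$ from right to left
gives a uniformly random word with $m_j$ letters $j$. Its Robinson--Schensted--Knuth shape $\la$ has law
$P_{m[n]}$. By Greene's theorem \cite{Greene}, $c_L(\la)$ is the largest total length of $L$
disjoint strictly decreasing subsequences. So it is enough to show that, with positive
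probability, there are $0=t_0<t_1<t_2<\dots<1$ such that each $(t_{j-1},t_j]$ contains at least
$\min(m_j,L)$ points labeled $j$.

Choose $R\ge1$ with $L\sum_{j>R}1/m_j<1/4$. For $j\le R$, put $t_j=j/(2R)$. The conditions for these $j$ hold
with positive probability. For $j>R$, extend the points periodically to the line, and let $t_j$
be the $L$th point labeled $j$ after $t_{j-1}$. The mean of $t_j-t_{j-1}$ is $L/(m_j+1)$. By
Markov's inequality, all $t_j$ are less than $1$ with probability at least $1/2$. This event is
independent of the points with labels $j\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:factor}]
If there is at most one finite block, then $\NN=\mathbb C$ by Proposition~\ref{prop:center}.
This is the known irreducible case \cite{Binder1}.

Let $\sigma(\Pi)=\infty$, and let $z\in\NN$ be central with $\|z\|\le1$. Fix $k<n$. Let
$Z=\sum\zeta(s)s$ be the central element of $\mathbb C[\Sy_{F_n}]$ that acts in $\pi_\la$ as
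$z_n(\la)$ if $\pi_\la$ occurs in $M^{m[n]}$, and as $0$ otherwise. It has norm at most $1$ in every
unitary representation. Applying it to $\delta_{H'}\in\ell^2(\Sy_{F_n}/H')$, we see that the
right-hand side in Lemma~\ref{l:fourier} is at most $1$. Hence, for $g\in\Sy_{F_k}\setminus H_k$,
$$
|(z\xi,g\xi)|=|\zeta(gH_n)|\le\sum_{h\in H_k}|\zeta(ghH')|
\le|H_k|\Bigl(\sum_{j=k+1}^n\frac1{2m_j+1}\Bigr)^{-1/2}.
$$
Letting $n\to\infty$ gives $(z\xi,g\xi)=0$. Since $z\xi$ is supported on $\bigcup X_k$, it is a
multiple of $\xi$, and $z$ is a scalar. So $\NN$ is a factor. It has a finite trace and is generated
by the finite-dimensional algebras $\NN_n$, whose dimensions are unbounded. Thus it is the
hyperfinite factor of type II$_1$, and its commutant $I_\Pi(G)''$ is a factor of type~II.

Finally, let $\sigma(\Pi)<\infty$ and suppose that there are at least two finite blocks. With positive
probability $\la^2$ has one row, and then $D_1\ge1$. By Lemma~\ref{l:columns}, the event
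$\{D_1=0\}$ gives a nontrivial central projection.
\end{proof}

\subsection{Examples}

If $\Pi$ has one block of each finite size, then $I_\Pi$ is a factor representation of type~II.
If the sizes are $1,4,9,\ldots$, it is not a factor representation. Both partitions have
finite blocks of pairwise distinct sizes, the case singled out as open in \cite[Sec.~4.1]{TV}.

Let $\Pi$ consist of two blocks of size $2$ and infinitely many singletons. According to
\cite[Theorem~3(b)]{TV}, $I_\Pi$ would not be a factor representation. But here $H$ is finite, so
$I_\Pi$ is contained in the regular representation and is a factor representation, in agreement with
Theorem~\ref{th:factor}. The tensor product formula for the commutant in \cite{TV} omits some
double cosets, for instance those that exchange a singleton with a point of a larger block.

\section{Classification of the induced representations}
\label{sec:class}

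\begin{definition}
Partitions $\Pi$ and $\Pi'$ are {\em commensurable} if, after an element of $G$ is applied to $\Pi'$,
they have the same blocks outside a finite set $B$ that is a union of blocks of each of them.
We then denote by $\mu$ and $\mu'$ the diagrams formed by the sizes of the blocks of $\Pi$ and
$\Pi'$ inside $B$.
\end{definition}

\begin{theorem}\label{th:class}
{\rm(a)} The representations $I_\Pi$ and $I_{\Pi'}$ are disjoint if and only if $\Pi$ and $\Pi'$
are not commensurable.

{\rm(b)} Let $\Pi$ and $\Pi'$ be commensurable and $\sigma(\Pi)=\infty$. Then $I_\Pi$ and $I_{\Pi'}$
are quasi-equivalent. Moreover, $I_{\Pi'}$ embeds in $I_\Pi$ if and only if $\mu'!\ge\mu!$, and they are
equivalent if and only if $\mu'!=\mu!$.

{\rm(c)} Let $\Pi$ and $\Pi'$ be commensurable and $\sigma(\Pi)<\infty$. If $\mu'\unrhd\mu$, then
$I_{\Pi'}$ embeds in $I_\Pi$. Otherwise it embeds in no multiple of $I_\Pi$. In particular,
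equivalence and quasi-equivalence both hold exactly when the Young subgroups are conjugate in $G$.
\end{theorem}

\begin{proof}
(a) Let $T$ be a nonzero intertwining operator from $I_{\Pi'}$ to $I_\Pi$, and let $\xi'$ be the
distinguished vector of $I_{\Pi'}$. Replacing $\Pi'$ by a translate, we may assume that
$(T\xi',\xi)\ne0$. The vector $T\xi'$ is $\Sy_{\Pi'}$-invariant and $T^*\xi$ is $\Sy_\Pi$-invariant.
Hence $\Sy_\Pi\cap\Sy_{\Pi'}$ has finite index in both groups. This intersection is the Young subgroup
of the common refinement. So the refinement splits only finitely many blocks of either partition, and
these blocks are finite. A block of $\Pi$ that is not a block of $\Pi'$ is either split or contained in
a split block of $\Pi'$. The union of all such blocks is therefore the required finite set $B$.

Conversely, let the partitions agree outside $B$, and let $H^\circ$ be the Young subgroup formed
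by their blocks outside $B$. Then
\begin{equation}\label{stages}
I_\Pi=\Ind_{\Sy_B\times H^\circ}^G(M^\mu\otimes1),\qquad
I_{\Pi'}=\Ind_{\Sy_B\times H^\circ}^G(M^{\mu'}\otimes1).
\end{equation}
Both $M^\mu$ and $M^{\mu'}$ contain the trivial representation, so $I_\Pi$ and $I_{\Pi'}$ are not disjoint.

(b) Let $b=|B|$. Let $\Pi^0$ be obtained from $\Pi$ by splitting $B$ into singletons, which we list
first. In the rest of the proof, $\NN$, $\tau$, and $D_L$ refer to $\Pi^0$. The algebra $\NN_b$ is
the commutant of the regular representation of $\Sy_B$. It contains projections $p$ and $p'$ onto
copies of $M^\mu$ and $M^{\mu'}$. By~\eqref{stages}, they cut out $I_\Pi$ and $I_{\Pi'}$ from
$I_{\Pi^0}$. Their traces are $1/\mu!$ and $1/\mu'!$. If $\sigma(\Pi)=\infty$, then $\NN$ is a factor of
type II$_1$ by Theorem~\ref{th:factor}. Projections in such a factor are compared by their traces, and (b) follows.

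(c) If $\mu'\unrhd\mu$, use~\eqref{stages} and $M^{\mu'}\subset M^\mu$. Otherwise
$c_L(\mu')>c_L(\mu)$ for some $L$, because transposition reverses the dominance order. For central $z$,
$$
\mu!\,\tau(pz)=\sum_\la P_\mu(\la)z_b(\la).
$$
This is the expectation of $z$ for the chain started at time $b$ from the distribution $P_\mu$.
Up to a shift of time, that is the chain of $\Pi$ with the blocks in $B$ listed first. Its own
variable $D_L$ equals $D_L-b+c_L(\mu)$ in the present notation. The same holds for $\Pi'$. Let $z$ be the
indicator of the event $\{D_L=b-c_L(\mu')\}$. Then $\tau(pz)=0$, while $\tau(p'z)>0$ by
Lemma~\ref{l:columns}. So $p'z$ cuts out a nonzero subrepresentation of $I_{\Pi'}$ disjoint from $I_\Pi$.
Finally, quasi-equivalence forces $\mu=\mu'$, and then a permutation of $B$ takes $\Pi$ to $\Pi'$.
\end{proof}

\noindent{\bf Example.} Take $\mu=(4,1,1,1)$ and $\mu'=(3,2,2)$, so that $\mu!=\mu'!=24$ and neither
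diagram dominates the other. If the remaining blocks are singletons, or have sizes $5,6,7,\ldots$, then
the two subgroups are not conjugate but the representations are equivalent. If the remaining sizes are
$5^2,6^2,7^2,\ldots$, then neither representation embeds in a multiple of the other.

\section{The center in the convergent case}
\label{sec:center}

If there are only finitely many finite blocks, say $n$, then $\NN=\NN_n$, and the decomposition is given
by the finite Young rule \cite[Theorem~2]{TV}. In this section we assume that there are infinitely
many finite blocks and that $\sigma(\Pi)<\infty$. We order them so that $m_1\le m_2\le\ldots$, and put
$$
\kappa_k=\sum_{i\le k<j}\frac{m_i}{m_j}=N_k\sum_{j>k}\frac1{m_j}.
$$

\subsection{The limit diagram and its cuts}

The diagram $\la^n$ has at most $n$ rows. Number them from the shortest, allowing rows of length zero:
$x_i^n=\la^n_{n+1-i}$ for $1\le i\le n$. Interlacing gives $x_i^{n+1}\le x_i^n$, so $x_i^n$ is
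eventually constant in $n$.

\begin{definition}
The {\em limit diagram} is the sequence $x=(x_1\le x_2\le\ldots)$, where $x_i=\lim_nx_i^n$. Its law
is denoted by $\MM$. Put $J_k(x)=N_k-(x_1+\dots+x_k)$. An index $k$ is a {\em cut} of $x$ if $J_k(x)=0$.
\end{definition}

Thus $\MM$ is the weak limit of the measures $P_{m[n]}$, with rows read from the shortest. The limit
diagram is tail-measurable. Since $x_1^k+\dots+x_k^k=N_k$, we have $J_k\ge0$, and
\begin{equation}\label{cut}
\la^k=x[k]\quad\text{whenever $k$ is a cut of $x$}.
\end{equation}

The following lemma bounds the transfer of cells from short rows to long ones. In it, $h_t$ is the
complete homogeneous symmetric polynomial of degree $t$.

\begin{lemma}\label{l:weights}
Let $\mu=(\mu_1,\ldots,\mu_n)$ be positive integers, let $1\le k<n$, and let $\la$ have law $P_\mu$.

{\rm(a)} Put $J=\mu_1+\dots+\mu_k-(\la_{n-k+1}+\dots+\la_n)$. For every integer $t\ge1$,
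$$
P_\mu(J\ge t)\le h_t(\mu_i/\mu_j:\ i\le k<j).
$$
In particular, if these ratios have sum $Q$, then $P_\mu(J\ge1)\le Q$. If each of them is at most $\rho^2$,
where $0<\rho<1$, then $P_\mu(J\ge t)\le\rho^t\exp\frac{Q}{\rho(1-\rho)}$.

{\rm(b)} Let $S\subset\{1,\ldots,k\}$. Generate $\la$ by first applying the kernels $U_{\mu_i}$ with
$i\notin S$, which gives a diagram $\al$, and then the remaining kernels. The probability that $\al$
and $\la$ differ in their first $n-k$ rows is at most $\sum_{i\in S,\,j>k}\mu_i/\mu_j$.
\end{lemma}

\begin{proof}
Let $V$ be the irreducible $\mathfrak{gl}_n$-module with highest weight $\la$. Give a vector of
weight $w$ the degree $\la_1+\dots+\la_{n-k}-(w_{k+1}+\dots+w_n)\ge0$. The weight $\mu$ has degree $J$.
The matrix units $E_{ij}$ with $i\le k<j$ commute and raise the degree by one. The subspace $V_0\ne0$ of
degree zero is stable under all other matrix units. By the Poincar\'e--Birkhoff--Witt theorem, $V$ is
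spanned by the images of $V_0$ under monomials in these $E_{ij}$.

(a) If $J\ge t$, it follows that $K_{\la,\mu}\le\sum_aK_{\la,\mu^a}$. Here $a=(a_{ij})_{i\le k<j}$ runs over the
arrays of nonnegative integers with sum $t$, $\mu^a=\mu-\sum a_{ij}(e_i-e_j)$, and terms in which $\mu^a$
has a negative entry are omitted. Multiply by $\mu!f(\la)$ and sum over $\la$. Since $P_{\mu^a}$ has total mass one,
$$
P_\mu(J\ge t)\le\sum_a\frac{\mu!}{\mu^a!}\le\sum_a\prod_{i,j}(\mu_i/\mu_j)^{a_{ij}}.
$$
The exponential bound follows from $h_t(y)\le\rho^t\prod_i(1-y_i/\rho)^{-1}$.

(b) Let $\mathfrak l$ be the general linear subalgebra on the indices outside $S$, and let $V^\al$ be the
$\al$-isotypic component of $V$ under $\mathfrak l$. By the branching rule, the probability of a pair
$(\al,\la)$ is $\mu!f(\la)$ times the multiplicity of the weight $\mu$ in $V^\al$. The least degree in
$V^\al$ is $\sum_{i\le n-k}(\la_i-\al_i)$. So $V_0$ lies in the sum $W$ of those $V^\al$ for which
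$\al$ and $\la$ have the same first $n-k$ rows. As $W$ is stable under $\mathfrak l$,
$$
V=W+\sum_{i\in S,\,j>k}E_{ij}V.
$$
The multiplicity of $\mu$ in $V/W$ is therefore at most $\sum_{i\in S,\,j>k}K_{\la,\mu-e_i+e_j}$.
Now sum over $\la$ as in (a).
\end{proof}

Applying (a) to $(m_1,\ldots,m_n)$ and letting $n\to\infty$, we obtain
\begin{equation}\label{nocut}
\PP(J_k>0)\le\kappa_k.
\end{equation}

Now let $\al=(\al_1,\ldots,\al_r)$ and $\beta=(\beta_1,\ldots,\beta_k)$ be diagrams with $\al_r\ge\beta_1$,
zero rows being allowed. Let $(\al,\beta)$ be their concatenation, and put $l_i=\al_i+r-i$.
Formula~\eqref{frob} gives
\begin{equation}\label{theta}
f((\al,\beta))=f(\al)f(\beta)\Theta(\al,\beta),\qquad
\Theta(\al,\beta)=\prod_{i=1}^r\prod_{s=1}^k\Bigl(1-\frac{\beta_s}{l_i+s}\Bigr).
\end{equation}

\begin{lemma}\label{l:split}
Suppose also that $\PP(\la^k=\beta)>0$ and $|\al|=|\mu|$, where $\mu=(m_{k+1},\ldots,m_{k+r})$. Then
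$$
K_{(\al,\beta),m[k+r]}=K_{\al,\mu}K_{\beta,m[k]},\qquad
\PP\bigl(\la^{k+r}=(\al,\beta)\mid\la^k=\beta\bigr)=P_\mu(\al)\Theta(\al,\beta).
$$
\end{lemma}

\begin{proof}
Along a path ending at $(\al,\beta)$, the numbers $x_1^n,\ldots,x_k^n$ are nonincreasing in $n$, and
their sum is $N_k$ both for $n=k$ and for $n=k+r$. So they are constant for $k\le n\le k+r$. Thus the path passes
through $\beta$, and deleting these rows from its later terms gives a path from $\emptyset$ to $\al$ with
strips of sizes $\mu$. Conversely, on any such path to $\al$, the $t$th row of the $t$th diagram is at least
$\al_r\ge\beta_1$, so the rows of $\beta$ can be appended. This bijection and~\eqref{theta} give both formulas.
\end{proof}

\subsection{An infinite Young rule}

\begin{theorem}\label{th:dec}
Assume that
\begin{equation}\label{growth}
\liminf_{k\to\infty}\kappa_k<\infty.
\end{equation}
This holds, in particular, if $\liminf m_k^{1/k}>1$.

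{\rm(a)} Almost every $x$ has infinitely many cuts $0=k_0<k_1<\ldots$, and the center of $\NN$ is
$L^\infty(\MM)$. Thus the central decomposition has the form
$$
I_\Pi=\int^\oplus\rho_x\,d\MM(x).
$$

{\rm(b)} For almost every $x$, the factor representation $\rho_x$ is the cyclic representation defined by the
$H$-biinvariant positive definite function $\varphi_x$ that vanishes outside $\Sy_FH$ and satisfies
$$
\varphi_x(g)=\frac1{K_{x[k],m[k]}\,|H_k|}\sum_{h\in H_k}\chi_{x[k]}(gh)
\qquad\text{for every cut $k$ and every $g\in\Sy_{F_k}$}.
$$

{\rm(c)} For almost every $x$, the commutant of $\rho_x$ is the tensor product
$\bigotimes_{s\ge1}\Mat_{d_s}(\mathbb C)$ with respect to the normalized traces, where
$$
d_s=K_{(x_{k_s},\ldots,x_{k_{s-1}+1}),\,(m_{k_s},\ldots,m_{k_{s-1}+1})}.
$$
\end{theorem}

\begin{proof}
We first check the sufficient condition. Let $m_k\ge q^{3k}$ for large $k$, where $q>1$. Call an interval
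$[i,j]$ with integer ends {\it slow} if $m_j<q^{j-i}m_i$. If $[k,k+1]$ lies in no slow interval, then
$\kappa_k\le\sum_{d\ge1}dq^{-d}$. Suppose that there is no such $k\ge k^*$. Then each interval $[k^*,n]$ is covered by
slow intervals, and a minimal subcover covers every unit interval at most twice. If $n'\ge n$ is its
right end, then $m_{n'}\le m_{k^*}q^{2n'}$. This is false for large $n$, so~\eqref{growth} holds.

(a) We construct the cuts in three steps.

{\it Step 1: there are $C<\infty$ and $0<\eta<1/5$ such that}
\begin{equation}\label{good}
\kappa_k\le C\quad\text{and}\quad m_k\le(1-5\eta)m_{k+1}
\end{equation}
{\it for infinitely many $k$.} Suppose that $\kappa_k\le C_0$. The number $r$ of indices $j>k$ with
$m_j\le2m_k$ is at most $2C_0$. Since $m_{k+r+1}>2m_k$, some $k'\in[k,k+r]$ satisfies
$m_{k'+1}/m_{k'}\ge2^{1/(2C_0+1)}$. Also $N_{k'}\le(1+4C_0)N_k$, so $\kappa_{k'}\le(1+4C_0)C_0$.

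{\it Step 2: such an index is a cut with probability bounded below.} Let $k\to\infty$ through the indices
satisfying~\eqref{good}. Put $u=m_{k+1}$ and $\eps=\sum_{j>k}1/m_j$. Then $u\to\infty$, $\eps\to0$,
$N_k\eps\le C$, and $N_k\le Cu$.

Apply Lemma~\ref{l:weights}(a) to $(m_1,\ldots,m_k,b)$, split before the last entry, where
$b=\lceil(1-4\eta)u\rceil$. The first row of the resulting diagram is $b+J$, and it is at least $\la_1^k$.
The ratios $m_i/b$ are at most $1-\eta$ and have bounded sum. Hence
\begin{equation}\label{toprow}
\PP\bigl(\la_1^k\le(1-3\eta)u\bigr)\to1.
\end{equation}

Let $r\ge1$ be arbitrary, let $\al$ have law $P_{(m_{k+1},\ldots,m_{k+r})}$, and put $l_i=\al_i+r-i$. Apply
Lemma~\ref{l:weights}(a) to $(a,m_{k+1},\ldots,m_{k+r})$, split after the first entry. The resulting
diagram can be generated by applying $U_a$ to $\al$. Its row number $r+1$ has length $a-J\le\al_r$.

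First take $a=\lfloor(1-\eta)u\rfloor$. The ratios are at most $1-\eta$, and their sum is at most
$u\eps=o(u)$. So, uniformly in $r$, the probability that $\al_r<(1-2\eta)u$ tends to $0$.

Next take $a=1$. By~\eqref{theta}, the probability that $J=0$ given $\al$ is $\prod_i(1-1/(l_i+1))$.
This is also true if $\al_r=0$, when both vanish. Put $Y=\sum_i1/(l_i+1)$. Since $J\ge1$ has probability at most
$\eps$, the mean of $1-e^{-Y}$ is at most $\eps$. So the probability that $Y>4\eps$ is at most
$\eps/(1-e^{-4\eps})$, which tends to $1/4$.

Thus, for large $k$ and all $r$, with probability at least $1/2$ we have both $\al_r\ge(1-2\eta)u$ and
$Y\le4\eps$. Take such an $\al$, and a possible value $\beta$ of $\la^k$ with $\beta_1\le(1-3\eta)u$. The
fractions $\beta_s/(l_i+s)$ are at most $1-\eta$, and their sum is at most $N_kY\le4C$. Hence
$\Theta(\al,\beta)\ge e^{-4C/\eta}$. Sum the second formula of Lemma~\ref{l:split} over these $\al$ and let
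$r\to\infty$. We obtain
\begin{equation}\label{lower}
\PP(J_k=0\mid\la^k=\beta)\ge\delta:=\tfrac12e^{-4C/\eta}.
\end{equation}

{\it Step 3: there are infinitely many cuts.} Denote this event by $\Omega$. If an event $E$ depends on finitely many
steps of the chain, then~\eqref{toprow}, \eqref{lower}, and the Markov property give
$$
\PP(E\cap\Omega)\ge\limsup_k\PP(E\cap\{J_k=0\})\ge\delta\,\PP(E).
$$
By approximation, $\PP(E\cap\Omega)\ge\delta\,\PP(E)$ for all events $E$. Taking for $E$ the complement of $\Omega$, we get
$\PP(\Omega)=1$.

Now let $z$ be central. By~\eqref{cut}, almost surely
$z=\lim_nz_n(\la^n)=\lim_sz_{k_s}(x[k_s])$. So $z$ is a function of $x$, which proves (a).

(b) In the central decomposition (see \cite{Dix}), $\xi$ decomposes into unit cyclic vectors $\xi_x$. The
functions $\varphi_x(g)=(\rho_x(g)\xi_x,\xi_x)$ are determined by the identities
$(zg\xi,\xi)=\int z(x)\varphi_x(g)\,d\MM(x)$ for central $z$. They are $H$-biinvariant. They vanish outside $\Sy_FH$
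because $z^*\xi$ is supported on $\bigcup X_n$. For $g\in\Sy_{F_k}$, the formula for the central
idempotents of a finite group gives
$$
(zg\xi,\xi)=\sum_\la z_k(\la)f(\la)\sum_{h\in H_k}\chi_\la(gh)=\EE\bigl[z\,\psi(\la^k)\bigr],\qquad
\psi(\la)=\frac{\sum_{h\in H_k}\chi_\la(gh)}{K_{\la,m[k]}|H_k|}.
$$
So $\varphi_x(g)=\EE[\psi(\la^k)\mid x]$. If $k$ is a cut, this equals $\psi(x[k])$ by~\eqref{cut}.

(c) For almost every $x$, the commutant of $\rho_x$ is generated by the images of the $\NN_n$, and $\xi_x$
defines a faithful trace on it. The image of the identity of the block $\la$ of $\NN_k$ has trace
$\PP(\la^k=\la\mid x)$. So for a cut $k$, the image of $\NN_k$ is the full matrix algebra of size
$K_{x[k],m[k]}$. These matrix algebras form an increasing sequence with unital inclusions. By
Lemma~\ref{l:split}, the ratios of their sizes are the numbers $d_s$.
\end{proof}

\subsection{Discrete and continuous decompositions}

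The next theorem does not assume~\eqref{growth}. Let $\mathcal X_0$ be the countable set of nondecreasing
sequences $x$ of nonnegative integers such that $J_k(x)\ge0$ for all $k$ and $J_k(x)=0$ for all large $k$.

\begin{theorem}\label{th:atoms}
{\rm(a)} If $\sum m_j/m_{j+1}<\infty$, then
$$
I_\Pi=\bigoplus_{x\in\mathcal X_0}K_x\,\pi_x,
$$
where the $\pi_x$ are pairwise nonequivalent irreducible representations, and $K_x=K_{x[k],m[k]}$
for all large $k$.

{\rm(b)} If $\sum m_j/m_{j+1}=\infty$, then $\MM$ has no atoms and the center of $\NN$ has no minimal
projections. Thus $I_\Pi$ has no nonzero factor subrepresentation.
\end{theorem}

For (b) we need to know that two strips of comparable sizes produce a definite amount of randomness,
whatever diagram they are added to.

\begin{lemma}\label{l:anti}
For $1\le a\le b$ and all diagrams $\al$ and $\la$,
$$
(U_aU_b)(\al,\la)\le\max\Bigl(\frac{128}{131},\ 1-\frac a{b+1}\Bigr).
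$$
\end{lemma}

\begin{proof}
We first show that at most one $\nu$ satisfies $U_b(\nu,\la)>64/67$. Let $\nu,\nu'\prec\la$ be distinct
diagrams of size $|\la|-b$. Choose $p$ and $q$ with $\nu_p<\nu'_p$ and $\nu'_q<\nu_q$. The interlacing
inequalities give $\la_p>\la_{p+1}$, $\la_q>\la_{q+1}$, and
\begin{equation}\label{moves}
\nu\prec\la-e_p+e_{q+1},\qquad\nu'\prec\la-e_q+e_{p+1}.
\end{equation}
Use~\eqref{frob} with $n$ larger than the number of rows of $\la$. Removing a cell from row $r$, or
adding a cell to row $s$, multiplies $f(\la)$ by
$$
R_r^-=l_r\prod_{i\ne r}\frac{l_r-1-l_i}{l_r-l_i}\qquad\text{or}\qquad
R_s^+=\frac1{l_s+1}\prod_{i\ne s}\frac{l_s+1-l_i}{l_s-l_i},
$$
respectively. Multiplying corresponding factors shows that $R_r^-R_r^+\le1$. For $r\in\{p,q\}$ we have
$l_r-l_{r+1}\ge2$, and
$$
(l_r-1-l_i)(l_{r+1}+1-l_i)\ge(l_r-l_i)(l_{r+1}-l_i)>0\qquad(i\ne r,r+1).
$$
Hence $R_r^-R_{r+1}^+\ge(1-1/(l_r-l_{r+1}))^2\ge1/4$, and so
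$$
(R_p^-R_{q+1}^+)(R_q^-R_{p+1}^+)\ge\frac1{16}.
$$
At most one of the pairs $(p,q+1)$ and $(q,p+1)$ has equal entries, and the factor of such a pair is at most $1$.
Therefore one of them is a pair $(r,s)$ with $r\ne s$ and $R_r^-R_s^+\ge1/16$. Put $d=l_r-l_s$. Since
$\la-e_r$ and $\la-e_r+e_s$ are diagrams, $d\notin\{0,1,2\}$. Thus
$$
\frac{f(\la-e_r+e_s)}{f(\la)}=R_r^-R_s^+\Bigl(1-\frac1{(d-1)^2}\Bigr)\ge\frac3{64}.
$$
As $U_b$ is stochastic, \eqref{moves} shows that $U_b(\nu,\la)$ or $U_b(\nu',\la)$ is at most $64/67$.

Now let $|\la|=|\al|+a+b$, and let $K$ be the number of $\nu$ with $\al\prec\nu\prec\la$ and $|\nu/\al|=a$.
We may assume that $K\ge1$. Each such $\nu$ contributes the same amount $w=a!\,b!f(\la)/f(\al)$ to
$(U_aU_b)(\al,\la)$. Summing over these $\nu$, we get
$$
1\ge\sum_\nu U_a(\al,\nu)=\sum_\nu\frac w{U_b(\nu,\la)}\ge w\Bigl(1+\frac{67}{64}(K-1)\Bigr).
$$
For $K\ge2$ this gives $Kw\le128/131$.

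If $K=1$, then $\pi_\la$ occurs once in the representation induced from $\pi_\al\otimes M^{(a,b)}$, and $w$ is
its relative dimension. It lies in the summand induced from $\pi_\al\otimes\pi_{(b+t,a-t)}$ for some
$0\le t\le a$. So $w$ is at most
$$
v_t=P_{(a,b)}((b+t,a-t))=\frac{a!\,b!\,(b-a+2t+1)}{(b+t+1)!\,(a-t)!}.
$$
Here $v_0=1-a/(b+1)$. For $t\ge1$ we have $v_t\le3v_{t-1}$, and hence $v_t\le3/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:atoms}]
We begin with two observations. If $m_j/m_{j+1}\to0$, then $N_k\sim m_k$ and
$\sum_{j>k}1/m_j\sim1/m_{k+1}$, so that
\begin{equation}\label{asym}
\kappa_k\sim m_k/m_{k+1}.
\end{equation}
Next, let $x\in\mathcal X_0$, and let all $n\ge k$ be cuts of $x$. Then $x_n=m_n$ for $n>k$. By~\eqref{cut} and
Lemma~\ref{l:split},
\begin{equation}\label{mass}
\MM(\{x\})=P_{m[k]}(x[k])\prod_{n\ge k}\ \prod_{s=1}^n\Bigl(1-\frac{x_{n+1-s}}{m_{n+1}+s}\Bigr).
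\end{equation}
The first factor is positive because $x[k]\unrhd m[k]$. The inner product is positive, and for $n>k$ it
lies between $1-N_n/m_{n+1}$ and $1-m_n/(m_{n+1}+1)$. Hence $\MM(\{x\})>0$ if and only if
$\sum m_j/m_{j+1}<\infty$.

(a) By~\eqref{asym}, \eqref{nocut}, and the Borel--Cantelli lemma, $\MM$ is concentrated on $\mathcal X_0$.
By~\eqref{mass}, every point of $\mathcal X_0$ is an atom. Theorem~\ref{th:dec} applies, and $d_s=1$ for large $s$.
So the commutant of $\rho_x$ is the matrix algebra of size $K_x$, that is, $\rho_x=K_x\pi_x$ with $\pi_x$
irreducible. Different $x$ give orthogonal central projections, so the $\pi_x$ are pairwise nonequivalent.

(b) The limit diagram is almost surely constant on any atom of the tail $\sigma$-algebra. So it suffices
to show that $\MM$ has no atoms. Suppose that $\MM(\{y\})>0$. We claim that $m_j/m_{j+1}\to0$.

Let $0<\eps<1/100$. By L\'evy's zero--one law and the Markov property, there are $k$ and $\beta$ such that
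the conditional law $\PP'=\PP(\,\cdot\mid\la^k=\beta)$ satisfies $\PP'(x=y)>1-\eps$. Fix any $j>k$. Choose $R>j$,
and then $n>R$, so that
$$
(m_j+m_{j+1})\sum_{i>R}\frac1{m_i}<\eps\,\PP(\la^k=\beta),\qquad
\PP'(x_i^n=y_i\text{ for all }i\le R)>1-\eps.
$$
Among the first $n$ steps of the chain, postpone the steps $j$ and $j+1$ to the end. Since the kernels commute,
the joint law of $\la^k$ and $\la^n$ does not change. Let $\al$ be the diagram just before these two steps.
By Lemma~\ref{l:weights}(b), with $R$ in place of $k$ and $S=\{j,j+1\}$, the equality
$$
\la^n=(\al_1,\ldots,\al_{n-R},y_R,\ldots,y_1)
$$
has conditional probability greater than $1-2\eps$ given $\la^k=\beta$. Its right-hand side is a function of $\al$.
Given $\la^k$ and $\al$, the diagram $\la^n$ has law $(U_{m_j}U_{m_{j+1}})(\al,\cdot)$. As $1-2\eps>128/131$,
Lemma~\ref{l:anti} gives $m_j/(m_{j+1}+1)<2\eps$. This holds for all $j>k$, and the claim follows.

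Now~\eqref{asym} and~\eqref{nocut} give $\PP(J_k>0)\to0$. Since $y$ is an atom, $J_k(y)=0$ for all large $k$,
so $y\in\mathcal X_0$. By~\eqref{mass}, this forces $\sum m_j/m_{j+1}<\infty$, a contradiction.
\end{proof}

\subsection{Examples and a remaining question}

For $m_j=2^{j^2}$, the representation $I_\Pi$ is a countable direct sum of irreducible representations. The
component with $x=(m_1,m_2,\ldots)$ has multiplicity one. By~\eqref{mass}, the projection of $\xi$ to it has squared norm
$$
\prod_{i<j}\Bigl(1-\frac{m_i}{m_j+j-i}\Bigr).
$$

For $m_j=2^j$, Theorems~\ref{th:dec} and~\ref{th:atoms}(b) both apply. So $I_\Pi$ is the direct integral of
the factor representations $\rho_x$ with respect to a measure without atoms.

For $m_j=j^2$, the center has no atoms by Theorem~\ref{th:atoms}(b), but $\kappa_k\to\infty$. The algebra
$L^\infty(\MM)$ is still contained in the center, so $I_\Pi$ decomposes over the limit diagrams into
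pairwise disjoint representations. We expect these to be factor representations whenever $\sigma(\Pi)<\infty$,
but we have not proved this without~\eqref{growth}.

\end{document}
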